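\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Toeplitz Matrices with a Cauchy Component]{Eigenvalue Spacing Distribution for Real Symmetric Toeplitz Matrices with a Cauchy Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a real symmetric Toeplitz matrix with i.i.d.\ entries of mean 0, variance 1 and finite moments, and add independent Cauchy noise of any fixed width $\epsilon>0$ to the values of its symbol. We prove that at every energy the eigenvalues, on the scale of their spacing, converge to a point process. The limit is the same for all entry distributions, discrete ones included, and depends on the energy and on $\epsilon$ through a single number. We identify it as the bulk limit of an explicit gas of two interlacing families of points. It is not Poisson: the levels attract, and the frequency of small spacings is enhanced by at least a logarithm. The case $\epsilon=0$ is not covered.\\

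Classification: 60B20 (primary), 15B05, 60G55 (secondary).\\

Keywords: Random Matrix Theory, Toeplitz Matrices, Bulk Universality, Level Attraction
\end{abstract}

\maketitle

\section{Introduction}

Once the limiting density of eigenvalues of an ensemble is known, the next problem is the law of the spacings. For real symmetric Toeplitz matrices, Bai \cite{Bai} asked about the density. Hammond and Miller \cite{HM} and Bryc, Dembo and Jiang \cite{BDJ} proved convergence to a universal measure $\gamma$. On the basis of simulations, Hammond and Miller conjectured that the spacings are Poissonian; see also \cite[Conjecture 6]{SV}. Bogomolny's larger simulations \cite{Bo} are close to Poisson, but show a narrow peak at zero, which he fitted by $0.92e^{-0.96s}+0.68e^{-13.7s}$.

In this paper we determine the local statistics after the symbol has been smoothed by a Cauchy law of arbitrarily small width. The limit has such a peak.

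\begin{defi}
Let $b_0,b_1,\dots$ be i.i.d.\ real random variables with mean 0, variance 1 and finite moments. Let $\xi_1,\dots,\xi_N$ be independent standard Cauchy variables, independent of the $b$'s. With $\theta_j=(j-\frac12)\pi/N$, define the $N\times N$ symmetric Toeplitz matrices
\[
T_N=\Big(\frac{b_{|k-l|}}{\sqrt N}\Big)_{k,l},\qquad
T_N^\epsilon=T_N+\epsilon\Big(\frac1N\sum_{j=1}^N\xi_j\cos (k-l)\theta_j\Big)_{k,l}.
\]
\end{defi}

The entries of $T_N$ are $\frac1N\sum_j f_j\cos(k-l)\theta_j$, where
\[
f_j=N^{-1/2}\Big(b_0+2\sum_{0<m<N}b_m\cos m\theta_j\Big)
\]
are the values of the symbol. So we have replaced $f_j$ by $f_j+\epsilon\xi_j$. With high probability the perturbation is the sum of a matrix of norm at most $\sqrt\epsilon$ and one of rank $O(\sqrt\epsilon N)$.

The spectral measure of $T_N$ at the first coordinate vector converges to a universal symmetric measure $\gamma_0$ (Lemma \ref{lemmom}). For $E\in\R$ and $\epsilon>0$ put
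\[
\rho=-\frac1\pi\Im\int\frac{d\gamma(x)}{x-E+i\epsilon},\qquad
\frac1c=\int\frac{d\gamma_0(x)}{x-E+i\epsilon},\qquad p=\frac{\arg c}{\pi}.
\]
As $E$ varies, $p$ takes every value in $(0,1)$. At $E=0$ we have $p=\frac12$ for all $\epsilon$.

\begin{thm}[Universality]\label{thmmain}
For each $p\in(0,1)$ there is a stationary point process $\Xi_p$ of intensity one with the following property. For every distribution of the entries, every $\epsilon>0$ and every $E\in\R$, the points $N\rho\,(\lambda_i(T_N^\epsilon)-E)$ converge in distribution to $\Xi_{p(E,\epsilon)}$ as $N\to\infty$.
\end{thm}

To describe $\Xi_p$, let $K=2k$. Consider points $\lambda_1,\dots,\lambda_K,\lambda'_1,\dots,\lambda'_K$ of $\R/2\pi\Z$ such that the $\lambda$'s and $\lambda'$'s interlace modulo $\pi$. Let $a\in(0,\pi)$ be the total length of the arcs of $\R/\pi\Z$ leading from a $\lambda$ to the next $\lambda'$, and require $\sum_j(\lambda_j'-\lambda_j)\equiv a \bmod 2\pi$. Give these configurations the density proportional to
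\begin{equation}\label{eqgas}
e^{ta}\prod_{i<j}\Big|\tan\frac{\lambda_i-\lambda_j}2\,\tan\frac{\lambda'_i-\lambda'_j}2\Big|,\qquad t=\frac{k(2p-1)}{\pi p(1-p)}.
\end{equation}

\begin{thm}[The limit]\label{thmgas}
Under \eqref{eqgas}, the points $\frac K\pi(\lambda_j+\pi\Z)$ converge in distribution to $\Xi_p$. For small $s$, the mean number per unit length of spacings of $\Xi_p$ lying in $[s/2,s]$ is at least $c_p\,s\log(1/s)$, with $c_p>0$. In particular, $\Xi_p$ is not Poisson.
\end{thm}

Here is an outline of the proof. A Cauchy variable is a M\"obius image of a uniform point $u_j$ on the unit circle. Averages of bounded holomorphic functions of the $u_j$ are therefore values at $u=0$, which we call the center. In Section \ref{seccenter} we compute the center of $T_N^\epsilon$ and construct an explicit unitary ensemble with asymptotically the same center.

Local statistics are not holomorphic in $u$. However, a short interval of frequencies $\theta$ acts on the remaining ones through essentially one channel (Sections \ref{secdecay} and \ref{secexch}), and a function of one point of a circle is the real part of a holomorphic function. This lets us exchange the two ensembles on an interval of length $\ell$ at a cost $o(\ell)$. The exchange is made at a fixed energy. Section \ref{secspeed} shows that a shift of the energy can be replaced by a shift of the symbol at frequencies which are not being exchanged. Section \ref{secweak} combines these steps, and Section \ref{secgas} solves the unitary ensemble.

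\begin{rek}
Our estimates are not uniform as $\epsilon\to0$, so we do not decide the conjecture of \cite{HM} for $T_N$ itself. The position is like that of Johansson's theorem \cite{Jo} on Wigner matrices with a Gaussian component. At $E=0$, where the simulations of \cite{HM} were made, a diagonal argument gives the limit $\Xi_{1/2}$ along some sequence $\epsilon_N\to0$. We conjecture the same limit for $\epsilon=0$.
\end{rek}

\begin{rek}
The closest earlier work is that of Bogomolny and Giraud \cite{Bo,BG}, who found intermediate statistics for Toeplitz matrices numerically and heuristically. Cauchy matrices with random phases, and their solution through Ruijsenaars' action-angle duality \cite{Ru}, appear in \cite{BS,BGS}; Section \ref{secgas} follows that idea. Averaging over Cauchy noise by analyticity goes back to Lloyd \cite{Ll}; see also \cite{AW}. The matrix $Y$ below is that of Fokas, Its and Kitaev \cite{FIK}. The martingale in Section \ref{secdecay} is in the spirit of Furstenberg \cite{Fu}, and the scheme of Section \ref{secexch} is Lindeberg's.
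\end{rek}

\section{Orthogonal Polynomials with Random Masses}

\subsection{Identities}

A \emph{system} consists of distinct nodes $y_j=\cos\theta_j\in(-1,1)$, complex masses $m_j$, an integer $n$ and a constant $\varkappa>0$. It is \emph{regular} if the bilinear form $\langle q,q'\rangle=\sum m_jq(y_j)q'(y_j)$ is nondegenerate on polynomials of degree less than $n$. In that case there are polynomials $P=\varkappa y^n+\cdots$ and $\tilde P$, with $\deg\tilde P<n$, such that
\[
\langle P,y^r\rangle=0,\qquad \langle\tilde P,y^r\rangle=\varkappa^{-1}\delta_{r,n-1}\qquad(r<n).
\]
Write $s=(P,\tilde P)^T$, $s_j=s(y_j)$, and $v\wedge v'=v_1v_2'-v_2v_1'=v^T\mathsf Jv'$. Define
\[
Y(\zeta)=\Big(s(\zeta),\ \sum_j\frac{m_js_j}{\zeta-y_j}\Big)
=\Big(I+\frac{W\mathsf J}{\zeta}+O(\zeta^{-2})\Big)\diag(\varkappa\zeta^n,\varkappa^{-1}\zeta^{-n}).
\]
The function $\det Y$ has no poles, so it equals 1. Hence $W$ is symmetric, $s$ never vanishes, and
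\[
G(y,y')=\frac{s(y)\wedge s(y')}{y-y'}
\]
is the reproducing kernel of the form. The last statement shows that the existence of $P,\tilde P$ also implies regularity. For two systems which differ only in their masses, comparing residues gives
\begin{equation}\label{eqtwo}
Y'(\zeta)Y(\zeta)^{-1}v=v+\sum_j(m'_j-m_j)\frac{s'_j\,(s_j\wedge v)}{\zeta-y_j}.
\end{equation}
In particular $W'-W=\sum(m_j'-m_j)s_j's_j^T$.

\subsection{Sites}

Some of the nodes are \emph{sites}. At a site,
\[
m_j=\text{(real constant)}+\nu_j\xi_j,\qquad \xi_j=i\,\frac{1+u_j}{1-u_j},\qquad \nu_j>0,\quad |u_j|\le1.
\]
The other masses are real constants. Unless we say otherwise, the $u_j$ are independent and uniform on the circle, so the $\xi_j$ are standard Cauchy. To \emph{open} a set $J$ is to put $u_j=0$ at the sites in $J$. The \emph{center}, marked by a superscript $0$, is the system with all sites open. We assume that it is regular, and put
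\[
M=I-2i\big(\sqrt{\nu_j\nu_l}\,G^0(y_j,y_l)\big)_{j,l},\qquad
\sigma_j=\sqrt{2\nu_j}\,s_j^0,\qquad t_j=\frac{\sqrt{2\nu_j}\,s_j}{1-u_j}.
\]
By the resolvent identity, $M$ is unitary. For $j\ne l$ we have $|M_{jl}|=|\sigma_j\wedge\sigma_l|/|y_j-y_l|$.

Let $u$ and $\nu$ also denote diagonal matrices. Since $m-m^0=2i\nu u(I-u)^{-1}$, the system is singular exactly when $\det(I-Mu)=0$. Otherwise $t=(I-Mu)^{-1}\sigma$ and
\begin{equation}\label{eqres}
(I-uM)^{-1}=(I-u)^{-1}-2iu(I-u)^{-1}\nu^{1/2}G\nu^{1/2}(I-u)^{-1}.
\end{equation}
A null vector of $I-Mu$ vanishes wherever $|u_j|<1$. So for almost all values of the sites outside $J$, all these quantities are holomorphic in the polydisc of $(u_j)_{j\in J}$.

Let $y_0\in\R$ and let $e\neq0$ be a fixed real vector. If $y_0$ is a node, we take $e=(1,0)^T$ and assume that its mass is real. Write $Y(y_0)e$ as a multiple of $v=(\omega,1)^T$; we call $\omega$ a \emph{direction at $y_0$}. Applying \eqref{eqtwo} to a system and its complex conjugate, and to two nearby systems, yields
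\begin{align}
\Im W&=\frac12\sum_j(1-|u_j|^2)\,t_jt_j^*,&\frac{\partial W}{\partial u_j}&=i\,t_jt_j^T,\label{eqW}\\
\Im\omega&=\frac12\sum_j(1-|u_j|^2)\frac{|v\wedge t_j|^2}{y_0-y_j},&\frac{\partial\omega}{\partial u_j}&=i\,\frac{(v\wedge t_j)^2}{y_0-y_j}.\label{eqom}
\end{align}

\subsection{Averages}

Open $J$ and freeze the other sites. We get the center of a new system, with a unitary matrix $M^J$. Put $\Gamma^J=\Im W$ for this system, and $\Gamma(J)=\frac12\sum_{j\in J}\sigma_j\sigma_j^*$. By the Cauchy--Binet formula,
\begin{equation}\label{eqCB}
\det\Gamma^J=\frac14\sum_{j<l\text{ in }J}|M^J_{jl}|^2(y_j-y_l)^2,
\end{equation}
and $\det\Gamma(J)$ is the same sum with $M$ in place of $M^J$.

\begin{lem}\label{lemavg} Open a set $J$, possibly empty.
\begin{enumerate}
\item[(a)] For $l\in J$, $\ \E|M^J_{ll}-M_{ll}|^2\le\sum_{j\notin J}|M_{lj}|^2$.
\item[(b)] If $\zeta$ is at distance $d$ from the sites outside $J$, then
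\[
\E\|Y(\zeta)Y^0(\zeta)^{-1}-I\|^{1/2}\ll d^{-1/2}\Big(\sum_j|\sigma_j|^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $M^J$ is bounded and holomorphic in the other $u_j$, so $\E M^J_{lj}=M_{lj}$. Its rows are unit vectors, which gives (a).

By \eqref{eqtwo}, each entry in (b) is a matrix element of
\[
u(I-Mu)^{-1}=M^*\big((I-Mu)^{-1}-I\big)
\]
between fixed vectors of norms at most $\|\sigma\|$ and $\|\sigma\|/d$. The matrix $(I-Mu)^{-1}$ has positive real part. Polarize, and use Kolmogorov's inequality $\E|F|^{1/2}\le\sqrt2\,|F(0)|^{1/2}$ for holomorphic $F$ with $\Re F\ge0$.
\end{proof}

\section{Determination of the Centers}\label{seccenter}

\subsection{Hybrids}

A symmetric Toeplitz matrix preserves the vectors which are even, and those which are odd, under reversal of the coordinates. We label these two \emph{sectors} by $\eta=1$ and $\eta=-1$. Under the Fourier transform a sector becomes the span of
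\[
e_\ell=\sqrt\eta\,(z^{-\ell}+\eta z^{\ell}),\qquad z=e^{i\theta},\quad \ell=\tfrac{N-1}2,\tfrac{N-3}2,\dots\ge0.
\]
This is the space of functions $\tau(\theta)q(\cos\theta)$ with $\deg q<n$, where $n$ is the dimension of the sector. For even $N$ the two factors $\tau$ are $\cos\frac\theta2$ and $\sin\frac\theta2$, and for odd $N$ they are $1$ and $\sin\theta$. Thus $T_N^\epsilon-E$ is, in each sector, the system with masses $\tau^2(f_j-E+\epsilon\xi_j)/N$ at the $N$ \emph{lattice nodes}. We choose $\varkappa$ so that the top term of $\tau P$ is $e_{(N+1)/2}$.

\begin{defi}
Let $A_k$ be a union of arcs $[\alpha_1,\alpha_2],\dots,[\alpha_{2k-1},\alpha_{2k}]$, with $0<\alpha_1<\dots<\alpha_{2k}<\pi$. The sequence $(A_k)$ is \emph{admissible} if $1_{A_k}\to p$ weakly, the endpoints equidistribute in $[0,\pi]$, and
\[
\lim_{\delta\to0}\limsup_{k\to\infty}\frac1k\,\#\{a:\alpha_{a+1}-\alpha_a<\delta/k\}=0.
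\]
\end{defi}

Fix an admissible sequence. Let $L$ be a finite union of relatively open intervals of $[0,\pi]$, and $R$ its complement. We identify sets of angles with their images under $\cos$. Let $A_L$ be the union of the $k_L$ arcs of $A_k$ contained in $L$. Taking $N$ much larger than $k$, round their endpoints to multiples of $4\pi/N$, and put $y_a=\cos\alpha_a$ and $w(y)=\prod2(y-y_a)$, the product being over these endpoints.

The \emph{hybrid} attached to $L$ has parameters $n+k_L$ and $2^{k_L}\varkappa$, and masses
\[
\frac{\tau^2(f_j-E+\epsilon\xi_j)}{Nw(y_j)}\ \ (\theta_j\in R),\qquad
\frac{\tau^2|c|}{Nw(y_j)}\ \ (\theta_j\in L),\qquad
\frac{\tau^2|c|\,\xi_a}{|w'(y_a)|\sin\alpha_a}\ \ \text{at }y_a.
\]
Its sites are of two types. The lattice nodes in $R$ get the weight $\mu_j=1/N$, and the endpoints get the weight $\mu_a=1/(2k)$. The two sectors use the same variables $\xi$. For $L=\emptyset$ we recover $T_N^\epsilon-E$.

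Let $Y_*$ belong to the lattice system with masses $\tau^2|c|/N$. We normalize each hybrid by
\[
S=Y\diag(w^{-1/2},w^{1/2})\,Y_*^{-1},\qquad\text{so that}\quad S(\infty)=I,\quad\det S=1.
\]
Suppose two hybrids have the same nodes, sites and values $u_j$ in an open set. Then $\mathcal T=S'S^{-1}$ has no poles there, and $\sqrt{\nu'_j}\,s_j'=\pm\sqrt{\nu_j}\,\mathcal T(y_j)s_j$. Up to conjugation by signs, on these sites
\begin{equation}\label{eqdress}
\sqrt{\nu_j'\nu_l'}\,G'(y_j,y_l)=\sqrt{\nu_j\nu_l}\,\Big(G(y_j,y_l)+s_j^T\,\frac{\mathcal T(y_j)^T\mathsf J\mathcal T(y_l)-\mathsf J}{y_j-y_l}\,s_l\Big),
\end{equation}
where the diagonal is understood as a limit.

\subsection{Moments}

Only the next lemma uses the distribution of the entries.

\begin{lem}\label{lemmom} The following hold in probability for the center with $L=\emptyset$.
\begin{enumerate}
\item[(a)] Fix $r$, extend the form to frequencies $\ell\le N/2+r$, and invert it. Its block at frequencies $\ell\ge N/2-r$ has the same limit as for the masses $\tau^2c/N$.
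\item[(b)] $\frac1N\sum_j(2-2\Re M_{jj})\delta_{\theta_j}\to2\epsilon\rho\,d\theta$ weakly on $[0,\pi]$.
\item[(c)] $\frac1N\sum_jf_j^2\delta_{\theta_j}\to\frac2\pi d\theta$ weakly on $[0,\pi]$.
\end{enumerate}
\end{lem}

\begin{proof}
We count as in \cite{HM}. The entry $(T_N^m)_{kl}$ is $N^{-m/2}$ times a sum over walks from $k$ to $l$ in $\{1,\dots,N\}$. A walk contributes to the mean only if each step length occurs at least twice, and there are $O(N^{m/2})$ such walks. We lose a power of $N$ if a length occurs three times. We also lose one if two equal steps have the same sign, as the displacement $l-k$ then imposes a linear relation.

In a product of two entries, a length shared by both walks either occurs at least three times or imposes such a relation. Hence the variances tend to zero, and so do the means for $k\ne l$, uniformly in $k$ and $l$. If $k=l$ stays at bounded distance from $1$ or $N$, the mean tends to a sum of volumes, one for each pairing of the steps. This sum does not depend on $k$, vanishes for odd $m$, and is at most $(m-1)!!$ for even $m$. These numbers are the moments of a unique measure $\gamma_0$.

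By polarization, the entries of $(T_N-E+i\epsilon)^{-1}$ near the four corners converge to those of $c^{-1}I$. The extended form in (a) comes from a Toeplitz matrix which differs from $T_{N+2r}-E+i\epsilon$ by $o(1)$ in norm. This proves (a).

Next, $\sum_j(1-M_{jj})\cos m\theta_j$ is $2i\epsilon$ times the trace, over the sector, of $(T_N-E+i\epsilon)^{-1}$ multiplied by the Toeplitz matrix of $\cos m\theta$. Off-diagonal entries of powers of $T_N$ are negligible. So after division by $N$ the limit is $0$ for $m\ge1$, and $i\epsilon\int d\gamma/(x-E+i\epsilon)$ for $m=0$. This is (b). Part (c) is the law of large numbers for the sums $\frac1N\sum_lb_lb_{l+m}$.
\end{proof}

Every subsequence of $N$ has a further subsequence along which these limits hold almost surely. It is therefore enough to prove Theorem \ref{thmmain} for deterministic entries satisfying (a)--(c), and we fix such entries.

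\subsection{The Unitary Ensemble}

Put $\vartheta_a=(-1)^a\alpha_a$ and define
\begin{equation}\label{eqC}
\mathcal C_{ab}=\frac{r_ar_b}{\sin\frac{\vartheta_a+\vartheta_b}2},\qquad
r_a^2=\sin\alpha_a\prod_{b\ne a}\left|\frac{\sin\frac{\vartheta_a+\vartheta_b}2}{\sin\frac{\vartheta_a-\vartheta_b}2}\right|,\qquad
U=u^{1/2}\mathcal Cu^{1/2}.
\end{equation}
We write $\zeta=(z+z^{-1})/2$ with $|z|\le1$. Let $z_a=e^{i\vartheta_a}$, $B(z)=\prod(1-z_az)$, and
\[
Z_h(z)=\begin{pmatrix}z^{-1/2}&z^{1/2}\\ z^{1/2}/(4h)&z^{-1/2}/(4h)\end{pmatrix}.
\]

\begin{lem}\label{lemref}
For $L=[0,\pi]$ the center is regular. Up to conjugation by signs, $M=\eta\,\Phi\,\mathcal C\,\Phi$, where the diagonal unitary matrix $\Phi$ is the same in both sectors. Moreover $|\sigma_a|\asymp r_a$, and with $h=|c|e^{i|A_k|}$,
\begin{equation}\label{eqQ}
s^0=Z_h\diag\big(z^{-k}B(z),z^kB(1/z)\big)Z_{|c|}^{-1}\,s_*.
\end{equation}
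\end{lem}

\begin{proof}
The lattice nodes are the zeros of the $N$th Chebyshev polynomial, and each $y_a$ is a critical point of it. Thus $\sum_j(y_j-y_a)^{-1}=0$, which is also the principal value of $\int_0^\pi d\theta/(y-y_a)$. By partial fractions and Gauss quadrature, the lattice part of the form is a principal value integral. Adding the masses at the $y_a$, with $\xi_a=i$, we get
\[
\langle q,q'\rangle=\frac{|c|}\pi\int_0^\pi\frac{\tau^2qq'\,d\theta}{w-i0}=\frac h{2\pi}\int_{-\pi}^{\pi}\frac{\tau^2qq'\,d\theta}{B(z)B(1/z)},
\]
where the $z_a$ approach the circle from inside. This is a Bernstein--Szeg\H o weight. Since $1/B(1/z)$ contains no positive powers of $z$, the function
\[
\psi_\ell=\sqrt\eta\,\big(z^{-\ell}B(z)+\eta z^\ell B(1/z)\big)
\]
is orthogonal to all lower frequencies, and its pairing with $e_\ell$ is $2h$. So for $\ell=N/2+k$ we have $\tau s^0=(\psi_{\ell+1/2},\psi_{\ell-1/2}/(4h))^T$. This is \eqref{eqQ}.

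As $B(1/z_b)=0$, for $z=e^{i\vartheta}$ the quantity $\tau(\vartheta)\tau(\vartheta_b)G^0(\cos\vartheta,y_b)$ equals
\[
\frac{iB(z_b)}{4h}\left(\eta\,\frac{(zz_b)^{-\ell}B(z)}{\sin\frac{\vartheta+\vartheta_b}2}-\frac{(z/z_b)^{\ell}B(1/z)}{\sin\frac{\vartheta-\vartheta_b}2}\right).
\]
The second term vanishes at $z_a$ for $a\ne b$. At $z_b$ it contributes $-i|w'(y_b)|\sin\alpha_b/(2|c|)$, which cancels the identity matrix in $M$. The first term gives $\eta\Phi\mathcal C\Phi$, because $|B(z_a)|^2=2r_a^2|w'(y_a)|\sin\alpha_a$. The same identity gives $|\sigma_a|\asymp r_a$.
\end{proof}

In particular, $\mathcal C$ is orthogonal and $U$ is unitary.

\subsection{General Hybrids}

For $\chi:[0,\pi]\to[0,1]$ let $\chi_m=\frac1\pi\int_0^\pi\chi\cos m\theta\,d\theta$, and put
\[
h=|c|e^{i\pi\chi_0},\qquad D=\exp\Big(-i\pi\sum_{m\ge1}\chi_mz^m\Big),\qquad
S_\chi=Z_h\diag(D,e^{i\pi\chi_0}/D)\,Z_{|c|}^{-1}.
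\]
If $\chi=\chi'$ on a relatively open subset of $[0,\pi]$, then $S_{\chi'}S_\chi^{-1}$ is invariant under $z\mapsto1/z$ there. It is therefore analytic in $\zeta$ near that subset.

\begin{lem}\label{lemcen}
Fix $k$ and $L$. For large $N$ the center is regular, and $S^0\to S_\chi$ off $[-1,1]$, where $\chi=p1_R+1_{A_L}$. Near $[-1,1]$ we have $\|S^0(\zeta)\|\le C|\Im\zeta|^{-C}$, with $C$ independent of $N$.
\end{lem}

\begin{proof}
First omit the arcs, and write $g$ for $S^0$. The center is regular, because the masses have positive imaginary part on $R$ and are positive on $L$. Compare it with $Y_*$ by \eqref{eqtwo}, noting that $\tau s_*$ is bounded. By \eqref{eqW}, Lemma \ref{lemmom}(c) and Cauchy--Schwarz, the sum $\Sigma=\frac1N\sum_{R}\tau^2|s_j^0|^2$ satisfies $\epsilon\Sigma=\tr\Im W\ll\sqrt\Sigma$. So $\Sigma$ is bounded.

Hence $g-I$ is the Cauchy transform of a measure on $R$ with bounded total variation. In the limit, its variation on an interval of angular length $d$ is $O(\sqrt d)$.

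For $L=\emptyset$, the moments of this measure are rational functions of the blocks in Lemma \ref{lemmom}(a). They have the same limits as for the masses $\tau^2c/N$, for which
\[
g=\diag(1,|c|/c)\,Y_*\diag(1,c/|c|)\,Y_*^{-1}.
\]
The columns of $Y_*$ are asymptotically the growing and decaying solutions of the Chebyshev recurrence, so they become parallel to those of $Z_{|c|}$. Thus $g\to S_p$.

For general $L$, the ratio of $g$ to the matrix just considered is analytic near the interior of $R$ and is $O(|\Im\zeta|^{-2})$. By subharmonicity it is locally bounded. So if $g_\infty$ is any limit of $g$, then $g_\infty S_{p1_R}^{-1}$ is analytic except for possible poles at the interfaces between $R$ and $L$. At height $d$ above an interface it is $O(d^{-1/2-p/2})$. As $p<1$ there are no poles, and Liouville's theorem gives $g_\infty=S_{p1_R}$.

Now restore the arcs. Comparing poles, the center is given by $S^0=w^{-1/2}Qg$, where $Q=(2\zeta)^{k_L}I+\cdots$ is a matrix polynomial subject to
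\[
Q(y_a)\,g(y_a)\,Y_*(y_a)\big(-m^0_aw'(y_a),1\big)^T=0\quad\text{for all }a.
\]
This is a square linear system. When $g=I$ it has the unique solution given by \eqref{eqQ} for the arcs of $A_L$. So the vector following $g(y_a)$ is parallel to the second column of $Z_{|c|}(z_a)$. The limit $S_{p1_R}(y_a)$ maps that column to a multiple of the second column of $Z_h(z_a)$, with $h=|c|e^{ip|R|}$. The limiting system is thus the same one with $h$ in place of $|c|$. Therefore $Q$ exists for large $N$ and converges to the corresponding matrix \eqref{eqQ}. Finally,
\[
z^{-k_L}B(z)w^{-1/2}=\exp\Big(-i\sum_{m\ge1}z^m\int_{A_L}\cos m\theta\,d\theta\Big),
\]
which gives the stated limit.
\end{proof}

We use only countably many sets $L$, and $\chi\to p$ weakly as $k\to\infty$. A \emph{standard sequence} is a sequence of pairs $(k,N)$ with $k\to\infty$ and $N\ge N_0(k)$. Here $N_0$ grows so fast that the rounding of the endpoints is negligible and, by Lemma \ref{lemcen},
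\begin{equation}\label{eqstd}
S^0_L\to S_p\ \text{ off }[-1,1],\qquad S^0_{L'}(S^0_L)^{-1}\to I\ \text{ off }\overline{L\triangle L'},
\end{equation}
locally uniformly. Until Section \ref{secgas}, limits are taken along a standard sequence, before any auxiliary parameter tends to its limit. \emph{The resulting bounds are uniform in $L$.}

By \eqref{eqtwo} for the center and its conjugate, the measure $\sum\sigma_j\sigma_j^*\delta_{y_j}$ has a weak limit determined by $S_p$. We may compute it from the masses $\tau^2c/N$. Up to constant diagonal factors it is $\left(\begin{smallmatrix}1&\cos\theta\\ \cos\theta&1\end{smallmatrix}\right)d\theta$. Since $\int(1-\cos\theta)\int(1+\cos\theta)\ge(\int\sin\theta)^2$, in the limit
\begin{equation}\label{eqmacro}
\sum_j|\sigma_j|^2\ll1,\qquad \det\Gamma(J)\gg|J|^2\quad\text{for fixed intervals }J\subset[-1,1].
\end{equation}
From now on, lengths are measured in the variable $y$.

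\subsection{Typical Sites}

We also need \eqref{eqmacro} down to the spacing of the sites. Let $\mu=\sum\mu_j\delta_{y_j}$.

\begin{lem}\label{lemtyp}
For each $\delta>0$ there are $c_\delta,C_\delta>0$ such that, eventually, all sites $l$ outside a set of $\mu$-measure $\delta$ have the following properties.
\begin{enumerate}
\item[(a)] $|M_{ll}|\le1-c_\delta$, no other site lies within $c_\delta\mu_l$ of $y_l$, and for all $r>0$,
\[
\sum_{|y_j-y_l|>r}|M_{lj}|^2\le C_\delta\mu_l/r.
\]
\item[(b)] Let $J$ be an open interval with endpoint $y_l$. Then $\mu(J)\le C_\delta|J|$. If $C_\delta\mu_l\le|J|\le c_\delta$, then $\det\Gamma(J)\ge c_\delta^2|J|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard small fixed neighborhoods of $\pm1$ and of the interfaces. The separation of most sites then follows from admissibility.

If $L=[0,\pi]$, then $|M_{aa}|=r_a^2/\sin\alpha_a$ is small for most $a$, as $\sum r_a^2\ll1$. If $L=\emptyset$, let $\Pi$ be the orthogonal projection of $\R^N$ onto the sector, sampled at the lattice. Then $\Pi_{ll}=\frac12+O(1/(N\sin\theta_l))$. With $F=\diag(f_j-E+i\epsilon)$, the $l$th column of $(I-M)/(2i\epsilon)$ is the vector $x$ with $\Pi x=x$ and $\Pi Fx=\Pi\delta_l$. Hence $|x_l|^2\le\Pi_{ll}\|x\|^2$ and $\Pi_{ll}\le\|F\Pi\delta_l\|\,\|x\|$. So
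\[
1-|M_{ll}|^2=4\epsilon^2\sum_{j\ne l}|x_j|^2\gg\|F\Pi\delta_l\|^{-2}.
\]
Since $\sum_l\|F\Pi\delta_l\|^2\ll N$, this is bounded below for most $l$. For general $L$, \eqref{eqdress} and \eqref{eqstd} show that $M_{ll}$ is within $o(1)$ of its value in one of these two cases.

Apply the Hardy--Littlewood maximal inequality to $\sum(\mu_j+|\sigma_j|^2)\delta_{y_j}$. For most separated sites $l$, this measure gives mass $O(r)$ to $[y_l-r,y_l+r]$ for all $r\gg\mu_l$. This proves the bound on $\mu(J)$. As $|M_{lj}|\le|\sigma_l||\sigma_j|/|y_l-y_j|$, a dyadic sum completes (a).

It follows that most sites $j$ have a \emph{partner} $j'$ at distance $\asymp\mu_j$ with $|M_{jj'}|\gg1$, that is, $|\sigma_j\wedge\sigma_{j'}|\gg\mu_j$. No site is the partner of more than $O(1)$ others. Arrange that the sites without partners have measure at most $\delta^2$, and apply the maximal inequality relative to $\mu$. For $l$ outside a set of measure $O(\delta)$, every $J$ as in (b) has $\mu(\bar J)\ge\delta|J|$, and at least half of this mass is on sites with partners.

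For $C_\delta$ large, the sites which are too near an end of $J$ to have their partner in $J$ carry a small part of this mass. So $\sum|\sigma_j\wedge\sigma_{j'}|\gg|J|$, summed over pairs in $J$. After a unimodular change of coordinates making $\Gamma(J)$ scalar, this sum is $\ll\sum_{j\in J}|\sigma_j|^2=4\sqrt{\det\Gamma(J)}$.
\end{proof}

\section{Decay of Influence}\label{secdecay}

\subsection{One Step}

Let $\omega$ be a direction at $y_0$, and open $J=(y_0-d,y_0)$. By \eqref{eqom}, $\omega$ lies in the closed upper half-plane. We set
\[
V_J=1-\Big|\frac{\omega-i}{\omega+i}\Big|^2.
\]
Given the sites outside $J$, the real direction of the fully random system is distributed by harmonic measure seen from this $\omega$. So $V_J$ measures the influence of $J$ on the direction. Both $V$ and $V^{1/2}$ are superharmonic in $\omega$, so they are supermartingales as $J$ shrinks. Intervals to the right of $y_0$ are treated by symmetry.

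\begin{lem}\label{lemstep}
Condition on the sites outside $J$, and suppose that $\det\Gamma^J\ge\kappa^2d^2$. Let $J'=(y_0-d',y_0)$ with $d'\le\kappa d/10$. Then $\E V_{J'}^{1/2}\le(1-c_1\kappa^4)V_J^{1/2}$, where $c_1>0$ is absolute.
\end{lem}

\begin{proof}
A real unimodular change of coordinates in $\C^2$ preserves \eqref{eqW} and \eqref{eqom}, and moves $\omega$ by a hyperbolic isometry. So we may assume $\omega=i$, while still computing $V$ in the old coordinates. Since $\Gamma^J$ is real, \eqref{eqom} gives
\begin{equation}\label{equnc}
2\sqrt{\det\Gamma^J}\le\tr\Gamma^J=\frac12\sum_{j\in J}|v\wedge t_j|^2\le d.
\end{equation}

For $j\in J\setminus J'$, let the $u_j$ perform independent Brownian motions from $0$, each stopped on the circle. Then $\omega$ and $W$ are conformal local martingales. Stop all motions as soon as $|\omega-i|=\delta$, or the Hilbert--Schmidt norm of the change in $W$ reaches $C_1d$.

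For a real unit vector $e$, the process $e^TWe$ stays in the upper half-plane and starts at height at most $d$. So for a large absolute $C_1$, the second exit has probability at most $\frac14$. Take $\delta=\kappa^2/(32C_1)$. The derivatives in \eqref{eqW} and \eqref{eqom} bound the mean quadratic variations:
\[
\E\int\sum_j|t_j|^4\le C_1^2d^2,\qquad \E\int\sum_j|v\wedge t_j|^4\le\delta^2d^2.
\]
The sums are over the sites still moving. Now
\[
|t^Tt|=|(i,1)\wedge t|\,|(-i,1)\wedge t|\le\sqrt2\,\big(|v\wedge t|+\delta|t|\big)|t|.
\]
By Cauchy--Schwarz, the change in $\tr W$ has mean square at most $8C_1\delta d^2=\kappa^2d^2/4$.

If neither exit occurs, only $J'$ is open at the end, and \eqref{eqom} gives $\tr\Im W\le4d'\le\kappa d$. Initially $\tr\Im W\ge2\kappa d$. So this event also has probability at most $\frac14$, and $\omega$ travels a distance $\delta$ with probability at least $\frac12$.

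The hyperbolic Laplacian of $V^{1/2}$ is at most a negative constant times $V^{1/2}$, and $V$ varies by a bounded factor on hyperbolic balls of radius one. It\^o's formula finishes the proof.
\end{proof}

\subsection{Many Steps}

\begin{lem}\label{lemgrow}
Let $J_i=(y_0-2^{-i}d,y_0)$, and suppose $\det\Gamma(J_i)\ge\kappa_0^2|J_i|^2$ for all $i\le m$. Then
\[
\Prob\big(V_{J_m}>e^{-\sqrt m}\big)\ll_{\kappa_0}\frac1{\log m}.
\]
\end{lem}

\begin{proof}
By \eqref{eqCB}, $\log\det\Gamma^{J_i}$ is plurisubharmonic in the outside sites, so its mean is at least $\log\det\Gamma(J_i)$. By \eqref{equnc} it never exceeds $\log|J_i|^2$. Hence
\begin{equation}\label{eqbad}
\Prob\big(\det\Gamma^{J_i}<\kappa^2|J_i|^2\big)\le\frac{\log\kappa_0}{\log\kappa}.
\end{equation}
Take $\kappa=m^{-1/10}$, and shrink the interval in steps of $\lceil\log_2(10/\kappa)\rceil$ scales. Call a step good if Lemma \ref{lemstep} applies at its start. By \eqref{eqbad} and Markov's inequality, at least half of the steps are good with probability $1-O(1/\log m)$. If $g$ is the number of good steps made so far, then $(1-c_1\kappa^4)^{-g}V^{1/2}$ is a supermartingale. Since $\kappa^4m/\log m$ is much larger than $\sqrt m$, the lemma follows.
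\end{proof}

\begin{thm}\label{thmcont} As $d\to0$, the following tend to zero in probability, uniformly in the points involved.
\begin{enumerate}
\item[(a)] $V_J$, where $J\subset(-1,1)$ has length $d$ and $y_0$ is its endpoint farther from $0$.
\item[(b)] The angle between a direction at $y_0\in[-1,1]$ and a direction at $y_0'$, where $|y_0-y_0'|\le d$ and no site is open.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{lemgrow} and \eqref{eqmacro}.

For (b), by symmetry let $-\frac12\le y_0\le y_0'$ with $y_0\le1$, and open $J=(y_0-d,y_0)$. As in (a), $V_J$ is small. The positive matrix $\Gamma^J$ determines a point $\omega_0$ of the half-plane such that, for all $\omega$,
\[
\frac1{2\Im\omega}\sum_{j\in J}|(\omega,1)\wedge t_j|^2=2\sqrt{\det\Gamma^J}\,\cosh\operatorname{dist}(\omega,\omega_0).
\]
By \eqref{eqom}, the left side is at most $2d$ for both directions. By \eqref{eqbad}, their hyperbolic distance is therefore tight. So both are close to the same boundary point, and both harmonic measures concentrate there.
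\end{proof}

\section{Changing the Speeds}\label{secspeed}

In this section we work in one sector of one hybrid.

\subsection{Preliminaries}

Fix a constant $C_0$. A \emph{speed} is a family of functions
\[
\beta_j(u)=\mu_j(\beta_j^0+\beta_j^1|1-u|^2),\qquad 0\le\beta_j^0,\beta_j^1\le C_0.
\]
Let $u_j(s)$ start at $u_j$ and move clockwise on the circle with angular velocity $\beta_j$. The \emph{spectrum} of $\beta$ is the set of zeros of $\det(I-Mu(s))$. Let $\mathcal N_\beta(s)$ be the signed number of its points between $0$ and $s$.

For each site $l$, exactly one value $u_l^*=\overline{M^{\{l\}}}$ of $u_l$ makes the system singular. Call the resulting configuration $u^{(l)}$; it does not depend on $u_l$. Define the density of $\beta$ by
\[
\varrho_\beta=\frac1{2\pi}\sum_l\E\beta_l(u_l^*)\,\delta_{y_l}
=\frac1{2\pi}\sum_l\mu_l\big(\beta_l^0+\beta_l^1(2-2\Re M_{ll})\big)\delta_{y_l}.
\]

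The polynomial $\det(I-Mu)$ is affine in each variable, hence square-free. So off a set of codimension two, its zeros on the torus form a hypersurface with a one-dimensional null space $\C\psi$. By first order perturbation theory the normal is $(|\psi_j|^2)_j$. Thus the flux through the hypersurface is proportional to $\sum\beta_j|\psi_j|^2$, and the Jacobian of its projection along the $l$th coordinate is proportional to $|\psi_l|^2$.

For bounded $s$, the law of $u(s)$ is within $O((\sum\mu_j^2)^{1/2})=o(1)$ of the uniform law in total variation. We obtain, for bounded $F$ and functions $g_l=O(\mu_l)$,
\begin{equation}\label{eqKR}
\E\sum_{s}\frac{\sum_lg_l|\psi_l|^2}{\sum_l\beta_l|\psi_l|^2}\,F(u(s))=\frac{|I|}{2\pi}\sum_l\E\big[g_l(u_l^*)F(u^{(l)})\big]+o(1).
\end{equation}
Here $s$ runs over the spectrum in a bounded interval $I$. If all $\beta_j^1=0$ there is no error term, and any $F\ge0$ is allowed when $g_l\ge0$.

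The null polynomial at $u^{(l)}$ is a multiple of $G(\cdot,y_l)$. Let $n_l$ be the unit vector along $s_l$. We normalize the null vector $\psi^{(l)}$ by taking the polynomial $s(y)\wedge n_l/(y-y_l)$, so that
\begin{equation}\label{eqpsi}
|\psi^{(l)}_j|=\frac{|t_j\wedge n_l|}{|y_j-y_l|}\qquad(j\ne l).
\end{equation}
Write $\|\psi\|_\mu^2=\sum\mu_j|\psi_j|^2$.

\subsection{Null Vectors}

\begin{lem}\label{lemnull} Choose $l$ at random with probability proportional to $\mu_l$.
\begin{enumerate}
\item[(a)] $\sum_j\mu_j|t_j|^2$ and $\|\psi^{(l)}\|_\mu^{-1}$ are tight.
\item[(b)] $\sum_{|y_j-y_l|<r}\mu_j|\psi_j^{(l)}|^2\to0$ in probability as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotate the $m$ sites of one type by a common angle. The Cayley transform of $W_{11}$ becomes a Blaschke product of degree at most $m$. Its derivative has modulus $2\sum|(t_j)_1|^2/(1+W_{11}^2)$, and mean modulus at most $m$. The same holds for $W_{22}$. Since $W$ is tight by Lemma \ref{lemavg}(b), so is $\sum\mu_j|t_j|^2$.

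By \eqref{eqtwo}, changing $m_l$ by $x$ changes $W$ by $xs_ls_l^T/(1+xG(y_l,y_l))$. So as a function of $\arg u_l$, the trace of $W$ has a pole of mass $|\psi^{(l)}_l|^{-2}$ at $u_l^*$. Along the flow with speed $\beta=\mu$, the mass of the pole is therefore $\|\psi^{(l)}\|_\mu^{-2}$. Along this flow $-\tr W$ is a Herglotz function of $s$, whose imaginary part at $s=i$ has mean at most $\tr\Im W^0$. By \eqref{eqKR}, $\sum_l\mu_l\E\|\psi^{(l)}\|_\mu^{-2}\ll1$. This proves (a).

For (b) we use an estimate for a Blaschke product $\Theta$ of degree at most $m$. With $V=1-|\Theta(0)|^2$ and $x\ge1$,
\begin{equation}\label{eqbl}
|\Theta'|\le xmV\quad\text{on the circle, outside a set of measure }O(x^{-1/2}).
\end{equation}
If $V>\frac12$ this is Markov's inequality. Otherwise the zeros $a$ satisfy $\sum(1-|a|^2)\le2V$, and $|\Theta'(z)|=\sum(1-|a|^2)/|z-a|^2$. Remove an arc of length $x^{-1/2}/m$ around each $a/|a|$. The integral of $|\Theta'|$ over the rest is $O(x^{1/2}mV)$, and \eqref{eqbl} follows.

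Let $l$ be as in Lemma \ref{lemtyp}, and let $J_i$ be the dyadic intervals on one side of $y_l$, starting from length $c_\delta$. Apply Lemma \ref{lemgrow} at $m=i_0,i_0^2,i_0^4,\dots$, and the maximal inequality for the supermartingale $V^{1/2}$ in between. With probability $1-O(1/\log i_0)$ we get $V_{J_i}\le\exp(-i^{1/5})$ for all $i\ge i_0$ such that $J_i$ contains a site.

Rotate the sites of one type in $J_i\setminus J_{i+1}$ by a common angle. The Cayley transform of the direction at $y_l$ becomes a Blaschke product. By \eqref{eqom} and \eqref{eqpsi}, its derivative has modulus $2\sum|y_j-y_l|\,|\psi_j^{(l)}|^2$, summed over those sites. Given the sites outside $J_i$, its $V$ has mean at most $V_{J_i}$. Use \eqref{eqbl} with $x=i^4$, together with $\mu(J_i)\ll|J_i|$. Outside an event of probability $O(i^{-2})$,
\[
\sum_{j\in J_i\setminus J_{i+1}}\mu_j|\psi_j^{(l)}|^2\ll i^6V_{J_i}.
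\]
Summing over $i\ge i_0$ proves (b) except for the term $j=l$.

For that term, let $J$ consist of the sites within $r_0\mu_l$ of $y_l$, and rotate those other than $l$. Then $M^{\{l\}}$ becomes a Blaschke product with value $M^J_{ll}$ at $0$. By the formula for the normal and Julia's inequality,
\[
\sum_{j\in J\setminus\{l\}}\frac{|\psi_j^{(l)}|^2}{|\psi_l^{(l)}|^2}\ge\frac{1-|M^J_{ll}|}{2}.
\]
By Lemmas \ref{lemavg}(a) and \ref{lemtyp}(a), the right side exceeds $c_\delta/4$ with probability $1-O(1/r_0)$. So the term $j=l$ is controlled by the others.
\end{proof}

\subsection{Comparison of Speeds}

\begin{thm}\label{thmspeed}
For all $s_0,\delta>0$ there is $d>0$, independent of $L$, with the following property. Partition $[-1,1]$ into finitely many intervals of length at most $d$. If $\varrho_\beta(I)-\varrho_{\beta'}(I)\to0$ for each interval $I$ of the partition, then
\[
\limsup\ \E\int_{-s_0}^{s_0}|\mathcal N_\beta-\mathcal N_{\beta'}|\,ds\le\delta.
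\]
\end{thm}

\begin{proof}
The eigenphases of $Mu$ are monotone in each $\arg u_j$. So adding $\delta_1\mu$ to a speed can only increase $|\mathcal N(s)|$, and by \eqref{eqKR} the mean increase is $O(\delta_1s_0)$. We may thus assume $\beta_j,\beta_j'\ge\delta_1\mu_j$.

Put $g=\beta'-\beta$, and consider the speeds $\beta+xg$ for $0\le x\le1$. We have $\partial_x\arg u_j(s)=-sg_j+O(\mu_j^2)$. So a point $s$ of the spectrum moves with velocity $-sX+o(1)$, where
\[
X=\frac{\sum g_j|\psi_j|^2}{\sum(\beta_j+xg_j)|\psi_j|^2}=O(1/\delta_1).
\]
It is enough to show that $\E\sum_{|s|\le s_0}X^2$ is small, uniformly in $x$. Write $X_l=X(u^{(l)})$. By \eqref{eqKR}, we must show that $\sum_l\E[g_l(u_l^*)X_l]$ is small.

Let $l$ and $l'$ be $\mu$-random sites in the same interval of the partition. By Lemma \ref{lemnull}, the sites within $r$ of $y_l$ have little effect on $X_l$ and $X_{l'}$ when $r$ is small. At the other sites, \eqref{eqpsi} gives
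\[
\Big||\psi_j^{(l)}|-|\psi_j^{(l')}|\Big|\ll|t_j|\Big(\frac{|n_l\wedge n_{l'}|}{r}+\frac d{r^2}\Big).
\]
Let $\bar X_l$ be the $\mu$-average of $X_{l'}$ over the interval containing $l$. By Theorem \ref{thmcont}(b) and Lemma \ref{lemnull}(a),
\begin{equation}\label{eqX}
\sum_l\mu_l\,\E|X_l-\bar X_l|^2\to0\quad\text{as }d\to0.
\end{equation}
So we may replace $X_l$ by $\bar X_l$. By hypothesis, $\sum_l\E g_l(u_l^*)\,\E\bar X_l\to0$. It remains to bound the covariances of $M^{\{l\}}$ and $\bar X_l$.

Let $l$ be as in Lemma \ref{lemtyp}. Let $J$ consist of the sites within $r_0\mu_l$ of $y_l$. Except for a negligible set of $l$, these lie in one interval of the partition. Let $\E_J$ denote averaging over them, so that $\E_JM^{\{l\}}=M^J_{ll}$. Then
\[
\big|\operatorname{Cov}(M^{\{l\}},\bar X_l)\big|\ll\|M_{ll}^J-M_{ll}\|_2+\|\bar X_l-\E_J\bar X_l\|_2.
\]
The first term is $O(r_0^{-1/2})$. Since $X_j$ does not depend on $u_j$, the Efron--Stein inequality bounds the square of the second by $\sum_{j\in J}\E|X_j-\bar X_j|^2$. Each $j$ occurs for $O(r_0)$ sites $l$. We choose the exceptional set in Lemma \ref{lemtyp} small, then $r_0$ large, and then $d$ small. The theorem follows from \eqref{eqX}.
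\end{proof}

\section{Exchanging the Sites}\label{secexch}

\subsection{One Channel}

\begin{lem}\label{lemone}
Let $F$ be a smooth real function of square matrices of a given size. Let $\Psi$ and $\Psi'$ be holomorphic maps from two polydiscs to symmetric contractions, unitary almost everywhere on the tori. If $\lambda_2$ is the second largest eigenvalue of $I-\Psi(0)^*\Psi(0)$, then
\[
|\E F(\Psi)-\E F(\Psi')|\ll_F\lambda_2+\|\Psi(0)-\Psi'(0)\|.
\]
\end{lem}

\begin{proof}
By Takagi's factorization, after a fixed unitary congruence we may assume that $\Psi(0)$ is diagonal and nonnegative, with its smallest entry first. Write a symmetric matrix as $\left(\begin{smallmatrix}x&h^T\\ h&I+H\end{smallmatrix}\right)$ with $x$ scalar. If it is unitary, then
\[
\Delta:=|h|^2+\|H\|_{HS}^2=-2\Re\tr H,
\]
and
\[
|x|=1+O(\Delta),\qquad \bar h=-\bar xh+O(\Delta),\qquad\bar H=-H+O(\Delta).
\]
Expand $F$ to first order in $h$ and $H$, and expand the coefficients in Fourier series in $x/|x|$. Modulo $O(\Delta)$, for $m\ge1$ and any constant $a$,
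\[
\Re(a\bar x^mh)=-\Re(\bar ax^{m-1}h),\qquad\Re(a\bar x^mH)=-\Re(\bar ax^mH).
\]
So all negative frequencies can be removed. On symmetric unitary matrices we get $F=\Re F_1+O(\Delta)$, where $F_1$ is holomorphic and Lipschitz on contractions, with bounds depending only on $F$.

Both $F_1$ and $\tr H$ have the mean value property. At $\Psi(0)$ we have $\tr H=O(\lambda_2)$, and the lemma follows.
\end{proof}

\subsection{Probes}

Fix distinct real points $\zeta_1,\dots,\zeta_m$ outside $[-1,1]$. For $a=(a_1,\dots,a_m)$ with $a_i\in\C^2$, put
\[
x_a(\zeta)=\sum_i\frac{S(\zeta_i)a_i}{\zeta-\zeta_i},\qquad
v_a=S^{-1}x_a=\frac{a_i}{\zeta-\zeta_i}+r_i(a)+O(\zeta-\zeta_i).
\]
Define a bilinear form, or $2m\times2m$ matrix, by $\mathcal K(a,a')=\sum_ir_i(a)\wedge a_i'$. It determines all the matrices $S(\zeta_i)^{-1}S(\zeta_j)$. It is symmetric, since the residues of $v_a\wedge v_{a'}=x_a\wedge x_{a'}$ sum to zero.

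Write $v^\#(\zeta)=\overline{v(\bar\zeta)}$. By \eqref{eqtwo}, $v_a\wedge v_{a'}^\#$ is rational and $O(\zeta^{-2})$ at infinity, and
\begin{equation}\label{eqwr}
v_a\wedge v_{a'}^\#=H(\zeta;a,a')-2i\sum_j\frac{\Gamma_j(a,a')}{\zeta-y_j}.
\end{equation}
Here $H$ is the sum of the principal parts at the $\zeta_i$, and
\[
\Gamma_j(a,a')=\tfrac12(1-|u_j|^2)\,(x_a(y_j)\wedge t_j)\,\overline{(x_{a'}(y_j)\wedge t_j)}.
\]
Summing the residues gives $(\Im\mathcal K)(a,\bar a')=\sum_j\Gamma_j(a,a')$. Therefore $\Psi=(\mathcal K-i)(\mathcal K+i)^{-1}$ is a symmetric contraction, and is unitary on the torus. Also,
\[
I-\Psi^*\Psi=4\big((\mathcal K+i)^{-1}\big)^*(\Im\mathcal K)(\mathcal K+i)^{-1}.
\]

\begin{lem}\label{lemsecond}
Open an interval $J$ of length $d$, and let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of $I-\Psi^*\Psi$. Then $\E\lambda_2=o(d)$ as $d\to0$, uniformly in $J$.
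\end{lem}

\begin{proof}
Let $y_0$ be the endpoint of $J$ farther from $0$. We first show that $\lambda_2\ll d$ always.

Apply $(\mathcal K+i)^{-1}$ to the two leading unit eigenvectors, obtaining $a$ and $a'$. Restrict \eqref{eqwr} to this pair, so that it becomes an identity of $2\times2$ matrices. The vectors $a,a',\mathcal Ka,\mathcal Ka'$ are bounded, so $H$ is bounded near $[-1,1]$. The determinant of the left side is $(v_a\wedge v_{a'})(v_a\wedge v_{a'})^\#$, which is analytic near $[-1,1]$. Multiply the determinant by $\zeta-y_0$ and integrate around $[-1,1]$. We get
\[
\Big|\det\sum_j\Gamma_j\Big|\ll\sum_j|y_j-y_0|\,\|H(y_j)\|\tr\Gamma_j.
\]
This says that $\lambda_1\lambda_2\ll d\lambda_1$.

Next let $\omega$ be a direction at $y_0$. Consider the hyperplane of all $a$ for which $x_a(y_0)$ is parallel to $(\omega,1)^T$. For unit vectors in it, \eqref{eqW} and \eqref{eqom} give
\[
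(\Im\mathcal K)(a,\bar a)\ll\max_i\|S(\zeta_i)\|^2\,\big(d\,V_J+d^2\tr\Gamma^J\big).
\]
By the min-max principle, $\lambda_2$ obeys the same bound. The maximum is tight by Lemma \ref{lemavg}(b), and $\E\tr\Gamma^J\le\tr\Im W^0$. So Theorem \ref{thmcont}(a) shows that $\lambda_2/d\to0$ in probability. Bounded convergence completes the proof.
\end{proof}

\subsection{The Exchange}

\begin{thm}\label{thmexch}
Suppose $L$ and $L'$ agree near a closed set, and let $\mathcal F$ be generated by the sites in that set. For any probes and any smooth $F$,
\[
\E\,\big|\,\E[F(\Psi_L)\mid\mathcal F]-\E[F(\Psi_{L'})\mid\mathcal F]\,\big|\to0.
\]
\end{thm}

\begin{proof}
Pass from $L$ to $L'$ in $O(1/\ell)$ steps, each changing the set inside one interval of length $\ell$. Consider one step. Let $\Omega$ be the disc of diameter $2\ell$ concentric with that interval, and let $J$ be the concentric interval of length $3\ell$, intersected with $(-1,1)$. For small $\ell$, $J$ misses the closed set and the probes lie outside $\Omega$.

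The arcs of $A_k$ become short, so the two hybrids eventually have the same nodes and sites outside a compact subset of $\Omega$. Give them the same $u_j$ outside $J$, and open $J$ in both. Call the resulting matrices $S$ and $S'$.

The matrices $g=S(S^0)^{-1}$ and $g'=S'(S'^0)^{-1}$ are analytic near $\bar\Omega$. By Lemma \ref{lemavg}(b) and subharmonicity, their suprema on $\bar\Omega$ are tight. By \eqref{eqstd},
\[
S'S^{-1}=g'g^{-1}+o(1)\quad\text{on }\partial\Omega
\]
in probability. The left side is analytic outside $\Omega$ and equals $I$ at infinity, while $g'g^{-1}$ is analytic inside. Cauchy's formula gives $S'S^{-1}\to I$ outside $\bar\Omega$. Hence $\Psi-\Psi'\to0$ in probability.

Apply Lemma \ref{lemone} to the sites in $J$, conditionally on the others. By Lemma \ref{lemsecond}, the step costs $o(\ell)$. Sum over the steps and let $\ell\to0$.
\end{proof}

\section{Weak Convergence}\label{secweak}

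\subsection{Coupling}

\begin{lem}\label{lemcouple}
Let $O$ be a finite union of closed intervals, near which $L$ and $L'$ agree and all sites are of one type. Let $\beta_j=4\pi\mu_j1_O(y_j)$. The two hybrids can be coupled so that, in both sectors at once, their spectra for $\beta$ are asymptotically equal in the vague topology, in probability.
\end{lem}

\begin{proof}
Apply Theorem \ref{thmexch} in the even sector, to a closed neighborhood of $O$ and to a countable dense set of probes. We can couple the hybrids so that they have the same $u_j$ near $O$, and $\Psi-\Psi'\to0$ for every finite set of probes. By Lemma \ref{lemavg}(b), $S$ and $S'$ are tight on compact sets off $[-1,1]$, including at infinity. So $S'-S\to0$ at every probe.

The matrix $\mathcal T=S'S^{-1}$ is analytic off $[-1,1]$ and near $O$. Near $O$, Lemma \ref{lemavg}(b) and \eqref{eqstd} give $\E\|\mathcal T(\zeta)\|^{1/4}\ll|\Im\zeta|^{-1/2}$. By subharmonicity and Vitali's theorem,
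\begin{equation}\label{eqT}
\mathcal T\to I\quad\text{uniformly near $O$, in probability.}
\end{equation}

We claim that \eqref{eqT} also holds in the odd sector. Comparing poles, we find
\[
Y^{\rm odd}\diag(\zeta-1,-\zeta-1)=QY^{\rm even}\quad\text{or}\quad Y^{\rm odd}\diag(\zeta^2-1,-1)=QY^{\rm even},
\]
for even and odd $N$ respectively. Here $Q=\diag(1,-1)(\zeta-Q_0)$. The constant matrix $Q_0$ has eigenvalues $\pm1$, and its eigenvectors are prescribed columns of $Y^{\rm even}(\pm1)$. For $Y_*$ these eigenvectors are $(4|c|,\pm1)^T$, so the corresponding $Q_*$ does not depend on $N$. We have
\[
S^{\rm odd}=QS^{\rm even}Q_*^{-1}.
\]
This shows that $Q_0$ is tight. By Theorem \ref{thmcont}(b), its eigenvectors are close in direction to the first column of $S^{\rm even}$ at probes near $\pm1$. Hence $Q_0'-Q_0\to0$, and the claim follows.

Now work in either sector, and freeze the sites outside $O$. On $O$ the speed is a constant $\beta$, which tends to zero. By \eqref{eqres}, \eqref{eqdress} and \eqref{eqT}, the matrices $\beta(I-uM^O)^{-1}$ of the two hybrids differ in norm, after conjugation by signs, by
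\[
o(1)\sum_j\mu_j|t_j|^2.
\]
This tends to zero by Lemma \ref{lemnull}(a). Each matrix is $\beta/2$ plus an anti-Hermitian matrix, and its eigenvalues are $\beta/(1-e^{i\beta s})$ with $s$ in the spectrum. Weyl's inequality completes the proof.
\end{proof}

\subsection{The Limit}

\begin{thm}\label{thmU}
For every admissible sequence, the eigenphases of $U^2$, multiplied by $k/\pi$, converge in distribution. The limit $\Xi_p$ depends only on $p$, and Theorem \ref{thmmain} holds.
\end{thm}

\begin{proof}
For $L=\emptyset$, the speed $\beta_j=|1-u|^2/(2N\rho\epsilon)$ decreases each $\xi_j$ at the rate $1/(N\rho\epsilon)$. The union of its spectra in the two sectors is the point process of Theorem \ref{thmmain}. By Lemma \ref{lemmom}(b), $\varrho_\beta\to d\theta/(2\pi)$.

For $L=[0,\pi]$, the speed $\pi\mu$ has the same limiting density. By Lemma \ref{lemref}, its two spectra are distributed as $2k/\pi$ times the eigenphases of $U$ and of $-U$. Their union is $k/\pi$ times the eigenphases of $U^2$.

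Divide $[0,\pi]$ into short equal cells, and each cell into eight equal parts. Let $O$ be the union of the second and third parts, $O'$ the union of the sixth and seventh, and $L_1$ the union of the right halves. We pass through the following pairs of a set and a speed:
\begin{gather*}
(\emptyset,\beta)\ \to\ (\emptyset,4\pi\mu1_O)\ \to\ (L_1,4\pi\mu1_O)\ \to\ (L_1,4\pi\mu1_{O'})\\
\to\ ([0,\pi],4\pi\mu1_{O'})\ \to\ ([0,\pi],\pi\mu).
\end{gather*}
All six densities give each cell the same limiting mass. By Theorem \ref{thmspeed}, applied in each sector, the first, third and fifth steps change the spectra arbitrarily little when the cells are short. This uses the uniformity in $L$, since $L_1$ depends on the cells. By Lemma \ref{lemcouple}, the other two steps cost nothing in the limit.

Fix a smooth nonnegative test function of compact support. Let $\Lambda_N$ and $\Lambda_k'$ be the Laplace functionals of the Toeplitz process and of the process of $U^2$. We have shown that $\Lambda_N-\Lambda_k'\to0$ along every standard sequence. That is,
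\[
\sup_{N\ge N_0(k)}|\Lambda_N-\Lambda_k'|\to0\quad\text{as }k\to\infty.
\]
So both sequences are Cauchy and have the same limit. The first does not involve the arcs, and the second does not involve the entries, $E$ or $\epsilon$. The limit therefore depends only on $p$.

The processes of $U^2$ are stationary with intensity one, hence tight, so the limit comes from a stationary point process. To see that no intensity is lost we argue as in \cite{CGK}. In \eqref{eqKR}, take $g=\beta=\pi\mu$, and let $F$ count the points of the spectrum in $[-1,1]$. By interlacing, $F(u^{(l)})\le F(u)+2$. So the number of points in $[0,1]$ has a bounded second moment.
\end{proof}

\section{Non-Poissonian Behavior}\label{secgas}

By Theorem \ref{thmU} we are free to choose the arcs. Give $\alpha_1<\dots<\alpha_K$ the density proportional to $e^{t|A_k|}$, with $t$ as in \eqref{eqgas}. Then $a=|A_k|$ has density proportional to $e^{ta}a^{k-1}(\pi-a)^k$, which concentrates at $\pi p$. Given $a$, the arcs and the gaps are two independent sets of uniform spacings. So the conditions of admissibility hold in probability, and Theorem \ref{thmU} applies by passing to subsequences.

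\subsection{The Joint Density}

Let $Z=\diag(e^{i\vartheta_a})$ and $u_a=e^{i\phi_a}$. Let $\Lambda_j=e^{i\lambda_j}$ and $\Lambda_j'=e^{i\lambda_j'}$ be the eigenvalues of $U$ and $U'=UZ$. The first assertion of Theorem \ref{thmgas} follows from the next lemma.

\begin{lem}\label{lemjac}
Up to null sets, $(\alpha,\phi)\mapsto(\{\lambda_j\},\{\lambda_j'\})$ is a bijection onto the configurations described before \eqref{eqgas}. We have $a=|A_k|$ and
\[
d\alpha\,d\phi=\prod_{i<j}\Big|\tan\frac{\lambda_i-\lambda_j}2\,\tan\frac{\lambda_i'-\lambda_j'}2\Big|\,d\lambda\,d\lambda'.
\]
\end{lem}

\begin{proof}
Put $x=\diag(\tan\frac{\vartheta_a}2)$, $e_a=(u_az_a)^{1/2}r_a$ and $v=2(I+Z)^{-1}e$. By \eqref{eqC},
\begin{equation}\label{eqrank}
U'^2-U^2=2iUee^T,\qquad xU+Ux=vv^T.
\end{equation}
The first identity shows that the $\lambda$'s and $\lambda'$'s interlace modulo $\pi$. Since $\det Z=e^{i|A_k|}$, we get $a=|A_k|$ and the required congruence. The matrix $x+UxU^{-1}$ is Hermitian of rank one and has positive trace, so the second identity shows that it equals $vv^*$.

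The symmetric unitary matrix $U$ is diagonalized by a real orthogonal matrix $O$. Let $v_j$ and $e_j$ be the coordinates of $v$ and $e$ in this basis. Up to conjugation by signs, $x$ becomes
\begin{equation}\label{eqx}
\left(\frac{|v_i||v_j|}{2\cos\frac{\lambda_i-\lambda_j}2}\right)_{i,j}.
\end{equation}

Conversely, take any matrix of this form. For almost all parameters its eigenvalues are nonzero and have distinct moduli, as one sees by making the $|v_j|$ very different. Since $x-vv^*$ is conjugate to $-x$, they alternate in sign, the largest being positive. The two spectra determine the moduli of the coordinates $v_a$ of $v$ in a real eigenbasis of $x$. In that basis $U_{ab}=v_av_b/(x_a+x_b)$, which is \eqref{eqC} for a unique $u$. So the unordered pairs $(\lambda_j,|v_j|)$ are coordinates.

First order perturbation theory gives
\[
\frac{\partial\lambda_j}{\partial\phi_a}\Big|_{\alpha}=O_{aj}^2,\qquad
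\frac{\partial\log|x_a|}{\partial\log|v_j|^2}\Big|_{\lambda}=O_{aj}^2.
\]
The determinant of $(O_{aj}^2)$ is nonzero almost everywhere, again by making the $|v_j|$ very different. So both systems of coordinates have the same Jacobian with respect to $(\log|x_a|,\lambda_j)$. Therefore
\begin{equation}\label{eqj1}
d\alpha\,d\phi=\prod_a\sin\alpha_a\ d\lambda\prod_jd\log|v_j|^2.
\end{equation}

Let $D$ and $D_1$ be the characteristic polynomials of $U$ and $U'$. By \eqref{eqrank},
\[
(U+U')^{-1}U'(U+U')=U+ive^T.
\]
Take residues in the determinant formulas for this rank one perturbation and for the first one in \eqref{eqrank}. We find
\[
|v_je_j|=\left|\frac{D_1(\Lambda_j)}{D'(\Lambda_j)}\right|,\qquad
|e_j|^2=\left|\frac{D_1(\Lambda_j)D_1(-\Lambda_j)}{D'(\Lambda_j)D(-\Lambda_j)}\right|.
\]
Thus $\log|v_j|^2$ is $\sum_i\log|\tan\frac{\lambda_j-\lambda_i'}2|$ plus a function of $\lambda$. This gives injectivity. Writing $[\Lambda,\Lambda']=|\det(1/(\Lambda_i-\Lambda_j'))|$, it also gives
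\begin{equation}\label{eqj2}
\prod_jd\log|v_j|^2=\Big|\det\frac1{\sin(\lambda_i-\lambda_j')}\Big|\,d\lambda'=2^K[\Lambda^2,\Lambda'^2]\,d\lambda'.
\end{equation}

By \eqref{eqrank}, the unitary matrix of inner products between the eigenvectors of $U$ and $U'$ has entries of the form $g_ig_j'/(\Lambda_i^2-\Lambda_j'^2)$. Between the same two bases, $U\pm U'$ has entries $g_ig_j'/(\Lambda_i\mp\Lambda_j')$. Hence
\begin{equation}\label{eqj3}
2^K\prod_a\sin\alpha_a=|\det(U-U')\det(U+U')|=\frac{[\Lambda,\Lambda'][\Lambda,-\Lambda']}{[\Lambda^2,\Lambda'^2]^2}.
\end{equation}
Combining \eqref{eqj1}--\eqref{eqj3} with Cauchy's determinant formula yields the density.

It remains to prove surjectivity. Given a configuration, interlacing provides unitary matrices $U,U'$ with these eigenphases and with $U'^2-U^2$ of rank one. By the second equality in \eqref{eqj3}, $Z=U^{-1}U'$ does not have the eigenvalue $-1$. Then $x=i(I-Z)(I+Z)^{-1}$ is Hermitian, and $x+UxU^{-1}=\pm vv^*$ for some $v$. No $v_j$ vanishes, since $U$ and $U'$ have no common eigenvalue. By alternation, $2\tr\arctan x$ has the sign $\pm$ and modulus less than $\pi$. It is congruent to $a$ modulo $2\pi$, so the sign is $+$. Thus $x$ has the form \eqref{eqx}.
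\end{proof}

\subsection{Small Spacings}

We finish the proof of Theorem \ref{thmgas}. By Lemma \ref{lemjac}, the total mass of \eqref{eqgas} on unordered configurations is
\[
\mathcal Z_K=\frac{(2\pi)^K}{(k-1)!\,k!}\int_0^\pi e^{ta}a^{k-1}(\pi-a)^k\,da.
\]
Keeping $t$ fixed, we have $\mathcal Z_{K-2}/\mathcal Z_K\gg k^2$. We now insert four points into an arbitrary configuration of size $K-2$.

The function $F(x)=\sum_j\log|\tan\frac{x-\lambda_j}2|$ has derivative $\sum_j1/\sin(x-\lambda_j)$. By the weak type inequality for the Hilbert transform, $F'=O(k)$ outside a set of small measure. Off arcs of length $\asymp1/k$ around the points, $\sum_j\sin^{-2}(x-\lambda_j)$ has integral $O(k^2)$. So there are $c_2>0$ and a set of $x_1\in[0,\pi)$ of measure at least 1 with two properties: no old point lies within $c_2/k$ of $x_1$ modulo $\pi$, and $F$ oscillates by $O(1)$ on this neighborhood. We arrange the same for the function built from the $\lambda'_j$.

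Add $x_1$ and $x_2+\pi$ to the $\lambda$'s, where $x_2-x_1\in[\frac{\pi s}{2K},\frac{\pi s}K]$. Add $x_1'$ and $x_2'+\pi$ to the $\lambda'$'s. Here $x_1'$ lies between $x_1$ and $x_2$, and $x_2'$ lies in the neighborhood but outside $[x_1,x_2]$, on the side which preserves interlacing. The congruence is preserved, and $ta$ changes by $O(1)$.

Since $F(x+\pi)=-F(x)$, the interaction with the old points changes the weight by a bounded factor. The interaction among the new points is
\[
\asymp\frac1{|x_2-x_1|\,|x_2'-x_1'|}.
\]
Integration over $x_1'$ cancels the first factor. Integration over $x_2'$ gives $\log(1/s)$, and over $x_2$ gives $s/k$. Each configuration of size $K$ with a marked spacing arises at most twice. So the expected number of normalized spacings in $[s/2,s]$ is
\[
\gg k^2\cdot\frac sk\log\frac1s\ \asymp\ K\,s\log\frac1s.
\]

By rotation invariance, the mean number of such spacings starting in $[0,1]$ is $\gg s\log(1/s)$. This number is bounded by $2/s+1$ and is upper semicontinuous in the vague topology, so the estimate passes to $\Xi_p$. For a Poisson process of intensity one, the mean is at most $s/2$. This proves Theorem \ref{thmgas}.

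\begin{rek}
The two inserted eigenphases of $U$ differ by nearly $\pi$. The attraction therefore takes place between an even and an odd eigenvalue of the Toeplitz matrix. This agrees with the simulations in \cite{Bo}, where each sector alone shows repulsion and the peak appears only in the full spectrum.
\end{rek}

\end{document}
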